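# SEGRE–VERONESE VARIETIES WITH QUADRATIC FACTORS

Claude

*Autonomous unpublished manuscript*

**Summary**

*The dimensions of the secant varieties of a product of $k\ge2$ projective spaces, embedded in multidegree $(d_1,\dots,d_k)$, are governed by an interpolation problem: do general double points impose as many conditions as possible on the forms of that multidegree? The answer is known to be yes when all $d_i\ge3$. Here we allow factors of degree two and of arbitrary dimension. We prove that if all $d_i\ge2$, the answer is yes as soon as there are four factors, or as soon as one factor is neither a quadratic Veronese variety nor a rational normal curve of even degree (theorem A). This proves the conjecture of Abo and Brambilla in every bidegree $(d,2)$ with $d\ge3$. It also answers a question of Abo, Brambilla, Galuppi and Oneto for all products without a factor of degree one.*

## 1 Introduction

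**Theorem A.** *Let $X=\mathbb P^{n_1}\times\dots\times\mathbb P^{n_k}$ be a product of $k\ge2$ complex projective spaces, and let $d_1,\dots,d_k\ge2$. Suppose that at least one of the following holds:*

*(a) $k\ge4$;*

*(b) $n_i\ge2$ and $d_i\ge3$ for some $i$;*

*(c) some $d_i$ is odd.*

*Then for every $r$, the space of forms of multidegree $(d_1,\dots,d_k)$ which are singular at $r$ general points of $X$ has dimension*
$$\max\Big(0,\ \prod_i\binom{n_i+d_i}{d_i}-r(\dim X+1)\Big).$$

By Terracini's lemma, this says that all secant varieties of the Segre–Veronese embedding of $X$ have the expected dimension. In particular it gives the generic rank of the corresponding partially symmetric tensors.

Here is the plan of the proof. In §2 we reduce to three propositions. The first (2.3) allows us to add a factor to a product which is already large. The other two (2.4, 2.5) supply the products from which to start. All three are proved by specialising double points into a divisor $H$ and completing the trace on $H$ by the differential Horace method of [AH1], [AH4] (lemma 3.2).

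The difficulty comes from a quadratic factor $\mathbb P^n$ of large dimension. If $H$ is a hyperplane in this factor, the number of points left outside $H$ is bounded independently of $n$, and the differential method may need more than are available. If $H$ is a hyperplane in another factor, the induction meets the defective varieties $\mathbb P^1\times\mathbb P^n$ of bidegree $(2c,2)$, and the bidegree $(2,2)$, where no classification is known.

We avoid the first obstacle by stopping the induction at $\mathbb P^2\times\mathbb P^n$ and specialising, in even degree, onto a plane cubic instead of a line (§5). For the second, we prove that in bidegree $(2,2)$, with $n$ large, general double points remain independent until close to the expected number (7.2). This approximate statement is enough, because the simple points in the residual absorb the error.

The hypotheses of theorem A cannot simply be dropped. The product $(\mathbb P^1)^3$ is defective in multidegree $(2,2,2)$, so the bound in (a) is sharp. For two factors, theorem A and the examples recalled in 2.2 give the following.

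**Corollary B.** *For $d\ge3$, the variety $\mathbb P^m\times\mathbb P^n$ embedded in bidegree $(d,2)$ is defective if and only if $m=1$ and $d$ is even.*

This is the part of the conjectural classification of [AB2, §5] which concerns these bidegrees. When all degrees are at least two, we leave open the bidegree $(2,2)$ and the products of three factors each of which is quadratic or a line of even degree. We do not treat factors of degree one.

The case $k=1$ is the theorem of Alexander and Hirschowitz [AH2]. The case where all $d_i\ge3$ was settled in [GO] for two factors, following a reduction in [AB2], and in [ABGO] and [B2] for more factors. In [ABGO] it is asked whether, with at least five factors, only unbalanced products can be defective. Those have a factor of degree one, so (a) gives a positive answer whenever there is no such factor.

The closest earlier results are Ballico's. In [B2] he allows quadratic factors provided that the two factors of largest dimension have degree at least three, and he obtains a range of cases in bidegree $(d,2)$ with $d\ge4$. The idea of adding factors one at a time comes from [B1], [B2] and [ABGO]. Our version, 2.3, also applies to a product which is only close to being non-defective, and this is essential for (a). Some of the published results quoted in 2.2 rely on computer calculations. We need no further ones.

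## 2 Reduction of the theorem

We work over $\mathbb C$. A *system* is a finite dimensional space $V$ of sections of a line bundle on a smooth irreducible variety $X$. We put $N=\dim V$ and $D=\dim X+1$. We write $h(V;r)$ for the dimension of the subspace of sections singular at $r$ general points.

**Definition 2.1.** The integer $r\ge0$ is *independent* for $V$ if $h(V;r)=N-rD$. It *kills* $V$ if $h(V;r)=0$. It is *exceptional* if neither holds. The system is *non-defective* if no $r$ is exceptional.

Independence passes to smaller integers and killing passes to larger ones. It is therefore enough to examine the *critical* values $\lfloor N/D\rfloor$ and $\lceil N/D\rceil$.

We write $\mathbb P^n(d)$ for the system of forms of degree $d\ge1$ on $\mathbb P^n$. A *product* is an exterior tensor product of such systems, written with the sign $\times$. We will use the following known results.

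**Theorem 2.2.**

*(a) ([AH2]; see also [AH3] for $d\ge5$.) For $\mathbb P^m(d)$ with $d\ge3$, the exceptional cases are $(m,d,r)=(2,4,5)$, $(3,4,9)$, $(4,3,7)$, $(4,4,14)$.*

*(b) ([BBC].) For $\mathbb P^n(d)\times\mathbb P^1(e)$ with $n,d,e\ge2$, the exceptional cases are $(d,e)=(2,2c)$ with $c(n+1)<r<(c+1)(n+1)$.*

*(c) ([LP].) For products of lines, the exceptional cases are, up to order, the multidegrees $(2,2c)$ and $(1,1,2c)$ with $r=2c+1$, $(2,2,2)$ with $r=7$, and $(1,1,1,1)$ with $r=3$.*

*(d) ([GO].) $\mathbb P^m(d)\times\mathbb P^n(e)$ is non-defective for $d,e\ge3$.*

*(e) ([AB1, §3].) If $m\le n+2$, then $\lfloor(m+1)(n+2-m)/2\rfloor$ is independent for $\mathbb P^m(1)\times\mathbb P^n(2)$.*

Theorem A will result from the next three propositions.

**Proposition 2.3.** *Let $U$ be a product on a variety of dimension $z\ge3$, with $M=\dim U\ge2z(z+1)$. Suppose either that $U$ is non-defective, or that*

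*$(*)$ $z\ge10$, and there is an integer $w$, independent for $U$, such that $\sigma=M-(z+1)w$ satisfies $w\ge2\sigma$ and $w\ge\sigma+2z$.*

*Then $U\times\mathbb P^a(e)$ is non-defective for $1\le a\le z$ and $e\ge2$.*

Note that $(*)$ itself implies $M\ge2z(z+1)$.

**Proposition 2.4.** *$\mathbb P^m(d)\times\mathbb P^n(2)$ is non-defective for $m\ge2$, $d\ge3$, $n\ge1$.*

**Proposition 2.5.** *A product of four factors, each of the form $\mathbb P^n(2)$ or $\mathbb P^1(d)$ with $d\ge2$, is non-defective.*

The numerical hypothesis of 2.3 is supplied by the following lemma.

**Lemma 2.6.** *Let $U$ be a product with all degrees at least two. If it has at least three factors, or two factors one of which has degree at least three, then $M\ge2z(z+1)$.*

**Proof.** This holds for $\mathbb P^1(3)\times\mathbb P^1(2)$ and for $\mathbb P^1(2)^3$, and it is preserved when a degree is raised. Now raise the dimension of one factor from $a$ to $a+1$, where $a=0$ for a new factor. Then $M$ is multiplied by at least $(a+3)/(a+1)$, while $2z(z+1)$ is multiplied by $(z+2)/z$. Since $a+1\le z$, the inequality is preserved. $\square$

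**Proof (of theorem A).** By 2.2 (c) we may suppose that the factors are not all lines.

In cases (b) and (c), let $F$ be a factor with the stated property, and let $F'$ have largest dimension among the others. The variety underlying $F\times F'$ has dimension at least three. If $F'$ has degree at least three, $F\times F'$ is non-defective by 2.2 (d). Otherwise it is non-defective by 2.4 or 2.2 (b). We add the remaining factors one at a time by 2.3 and 2.6.

If neither (b) nor (c) holds, then $k\ge4$. We apply 2.5 to four factors of largest dimensions and add the others in the same way. $\square$

## 3 Preliminaries

### Stationarity

The next lemma is a numerical form of the stationarity argument of [Å] and [BC].

**Lemma 3.1.** *Let $V$ be a product. Then $r$ is independent if $rD<N-D(D-3)/2$, and $r$ kills $V$ if $rD>N+D(D-3)/2$.*

**Proof.** The integers $c_j=h(V;j-1)-h(V;j)$ are non-increasing, are at most $D$, and have sum $N$.

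Suppose that $c_j=c_{j+1}$. In $V^*$, intersect a general affine tangent space of $X$ with the span of $j-1$ others. The intersection has dimension $D-c_j$. It does not change when a further general tangent space is added to the span, hence it does not change when one of the $j-1$ is replaced. It therefore consists of vectors which lie in the general span of $j-1$ tangent spaces. Such vectors form a subrepresentation of $V^*$, which is irreducible under the product of the linear groups. Thus $c_j=D$ or $c_j=0$.

So the sequence decreases strictly while it lies strictly between $0$ and $D$. If $r$ is not independent, then $c_r<D$, whence $N\le(r-1)D+D(D-1)/2$. If $r$ does not kill $V$, then $c_{r+1}\ge1$, whence $N\ge(r+1)D-D(D-1)/2$. $\square$

### The differential method

Let $H\subset X$ be a smooth irreducible divisor with equation $x$. Let $V'$ be the restriction of $V$ to $H$, and put $V_i=\{F: x^iF\in V\}$ for $i=1,2$. We write $N',N_1,N_2$ for the dimensions of these systems, so that $N=N'+N_1$.

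We say that the pair $(T,\varepsilon)$ is *independent* for a system on $X$ if $T$ double points of $X$ impose $TD$ conditions on it when $\varepsilon$ of them are general on $H$ and the others are general in $X$. The same then holds for $(T',\varepsilon')$ whenever $\varepsilon'\le T'\le T$ and $\varepsilon'\le\varepsilon$.

We use the differential Horace lemma of [AH1], [AH4] in the following form (compare [AB2]). The $\varepsilon$ points in (ii) need not be in general position in $X$, and we will have to keep track of this.

**Lemma 3.2.** *Let $r=s+\varepsilon+t$ with $s,\varepsilon,t\ge0$, and put*
$$\chi'=N'-s(D-1)-\varepsilon,\qquad \chi_1=N_1-tD-\varepsilon(D-1)-s.$$
*Suppose that $\chi'\chi_1\ge0$ and that*

*(i) $s$ is not exceptional for $V'$;*

*(ii) $(t+\varepsilon,\varepsilon)$ is independent for $V_1$;*

*(iii) $t$ kills $V_2$.*

*Then $r$ is not exceptional for $V$. If $rD\le N$, then $(r,s)$ is independent for $V$.*

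**Proof.** Take general points $p_1,\dots,p_s,q_1,\dots,q_\varepsilon$ of $H$, and $t$ general points of $X$, which we call free. Near each $p_i$ and $q_j$, trivialise the line bundles and take analytic coordinates $(x,y)$. Let $q_j(\tau)$ be the point with $x=\tau$ and the same $y$-coordinates as $q_j$.

Choose a linear lifting $G\mapsto\tilde G$ from $V'$ to $V$. For $\tau\ne0$, every section of $V$ is uniquely of the form $\tau\tilde G+xF$ with $G\in V'$ and $F\in V_1$. We require it to be singular at the $p_i$, the $q_j(\tau)$ and the free points. At $p_i$ and $q_j(\tau)$, divide the equations for the value and the $y$-derivatives by $\tau$. As $\tau\to0$, the equations become:

- $G$ is singular at $p_i$, and $F(p_i)=0$;
- $G(q_j)=F(q_j)=0$ and $\partial_y(G+F)(q_j)=0$;
- $F$ is singular at the free points.

By (i), the sections $G$ which occur in a solution lie in a space of dimension $\max(0,\chi')$.

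Now let $G=0$. By (ii), the conditions at the $q_j$ and at the free points leave a space of sections $F$ of dimension $\chi_1+s$. By (iii), this space restricts injectively to $H$. The general points $p_i$ therefore cut it down to dimension $\max(0,\chi_1)$.

Since $\chi'+\chi_1=N-rD$ and $\chi'\chi_1\ge0$, the space of solutions has dimension at most $\max(0,N-rD)$. We conclude by semicontinuity, noting that the $p_i$ have stayed on $H$. $\square$

### Adjusting

Suppose that $D\ge5$ and that $r$ is critical. Unless we say otherwise, we choose $s,\varepsilon,t$ as in [AB2], by
$$rD-N_1=s(D-1)+\varepsilon,\quad 0\le\varepsilon\le D-2,\qquad T=r-s,\qquad t=T-\varepsilon. \tag{1}$$
Then $\chi_1=0$. Since $|rD-N|\le D-1$, we also have
$$s\ge\Big\lfloor\frac{N'}{D-1}\Big\rfloor-1,\qquad TD=N_1-s+\varepsilon,\qquad (D-1)T=N_1-r+\varepsilon. \tag{2}$$
Put $\lambda=(N_1-N/D)/(D-1)$. From $r<N/D+1$ and $(D-1)t=N_1-r-(D-2)\varepsilon$ we obtain
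$$T>\lambda-\tfrac14,\qquad t>\lambda-\frac{1+(D-2)^2}{D-1}\ge\lambda-D+\tfrac52. \tag{3}$$

We call $V$ *good* if it is non-defective and $(\lfloor N/D\rfloor,D-2)$ is independent for it. If $s\ge D-2$ and (i)–(iii) hold for both critical values, then $V$ is good.

### Splitting

Let $U$ be a product on a variety $Z$ of dimension $z$, with $\dim U=M$. Put $V(a,e)=U\times\mathbb P^a(e)$ and $H=Z\times\mathbb P^{a-1}$. For $V=V(a,e)$ we have
$$D=z+a+1,\qquad V'=V(a-1,e),\qquad V_i=V(a,e-i).$$
Here $V(0,e)=U$, and $V(a,0)$ is the pull-back of $U$. An integer kills $V(a,0)$ exactly when it kills $U$.

The next lemma is an instance of the splitting technique of [AOP].

**Lemma 3.3.** *Let $T\ge\varepsilon\ge0$ be integers with $TD\le M(a+1)-(z-1)a$, and put $\kappa=\lceil T/(a+1)\rceil$. Then $z\kappa+T\le M$. If moreover $\kappa$ is independent for $U$ and $T-\varepsilon$ kills $U$, then $(T,\varepsilon)$ is independent for $V(a,1)$.*

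**Proof.** We have $(a+1)(z\kappa+T)\le TD+za\le M(a+1)+a$, which gives the first assertion. The further hypotheses give $\kappa\le M/(z+1)\le T-\varepsilon$.

Take $T$ general points of $Z$ and pair each with a coordinate point of $\mathbb P^a$, using each coordinate point at most $\kappa$ times. Only one coordinate point lies outside $\mathbb P^{a-1}$, so at least $\varepsilon$ of the resulting points lie on $H$.

If $y$ is paired with the $j$-th coordinate point, a section $\sum f_lx_l$ is singular there exactly when every $f_l$ vanishes at $y$ and $f_j$ is singular at $y$. So each $f_j\in U$ is separately subject to at most $\kappa$ general double points and to general simple points. These conditions number at most $z\kappa+T\le M$, so they are independent. $\square$

For $e=2$ we have
$$\lambda=\frac M2\Big(1-\frac{z(z-1)}{D(D-1)}\Big),$$
and (3) becomes
$$t>\frac M{z+1}+\varphi(a),\qquad\text{where}\quad\varphi(a)=\lambda-\frac M{z+1}-D+\frac52. \tag{4}$$
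For $z\ge3$, the function $\varphi$ is concave in the real variable $a\ge1$ and increasing in $M$. To bound it below on an interval, it is enough to look at the end points, with $M$ replaced by a lower bound.

**Lemma 3.4.** *Let $V=V(a,2)$ with $z\ge3$ and $Ma\ge2z(z+a)$, and suppose that $V(a-1,2)$ is non-defective. Let $r$ be critical and put $\kappa=\lceil T/(a+1)\rceil$. Then $z\kappa+T\le M$. If $\kappa$ is independent for $U$ and $t$ kills $U$, then $r$ is not exceptional. If this holds for both critical values, $V$ is good.*

**Proof.** As $N'=Ma(a+1)/2$, (2) gives $s\ge z(a+1)-1\ge D-2$. Hence
$$TD\le M(a+1)-z(a+1)+1+(z+a-1)=M(a+1)-(z-1)a.$$
Now apply 3.3 and 3.2. $\square$

### Raising the degree

**Lemma 3.5.** *Let $V=V(a,e)$ with $z\ge3$ and $e\ge3$, and put $N''=N_1-N_2$. Suppose that $V(a-1,e)$ is non-defective, that $N'\ge(D-1)^2$, and that*
$$N''-\frac{N'}{D-1}\ge\frac{D(3D-8)}2. \tag{5}$$
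*If $(T,\varepsilon)$ is independent for $V(a,e-1)$ for both critical values, then $V$ is good. This is so in particular if $V(a,e-1)$ is good.*

*Both numerical hypotheses hold if $N''\ge\frac94(D-1)^2$.*

**Proof.** We have $\lambda D-N_2=N''-N'/(D-1)$. So (3) and (5) give $tD>N_2+D(D-3)/2$, and $t$ kills $V_2$ by 3.1. This is the only use of (5).

By (2) we have $s\ge D-2\ge\varepsilon$, so $TD\le N_1$. Thus $(T,\varepsilon)$ is independent for $V_1$ if $V_1$ is good. We conclude by 3.2.

Finally $N'/N''=(a+e-1)/e$ lies between $1$ and $(D-1)/3$. So $N'\ge N''$, and the left side of (5) is at least $\frac23N''$. The right side is less than $\frac32(D-1)^2$. $\square$

### Cutting

For a finite set $A\subset\mathbb Z^{D-1}$, let $V_A$ be the system on the torus spanned by the monomials $x^\alpha$, $\alpha\in A$. The following is a simple case of the degenerations used in [D].

**Lemma 3.6.** *Suppose that $A_1$ and $A_2$ are strictly separated by a hyperplane, and that $r_i$ is independent for $V_{A_i}$. Then $r_1+r_2$ is independent for $V_{A_1\cup A_2}$.*

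**Proof.** A double point at $x$ gives the rows $(x^\alpha)_\alpha$ and $(\alpha_lx^\alpha)_\alpha$, $1\le l<D$. For $r_i$ general points, choose a set of columns $B_i\subset A_i$ giving a non-zero maximal minor. Let $v$ be an integral linear form whose values on $A_1$ all exceed its values on $A_2$. Replace each of the first $r_1$ points $x$ by $\tau^vx$. By Laplace expansion, the minor on $B_1\cup B_2$ is a Laurent polynomial in $\tau$ whose leading coefficient is, up to sign, the product of the two chosen minors. $\square$

## 4 Proof of 2.3

We first estimate $\varphi$.

**Lemma 4.1.** *Let $z\ge3$, $M\ge2z(z+1)$ and $1\le a\le z$. Then $\varphi(a)\ge-1/(z+1)$. If $z\ge10$, then $\varphi(a)\ge z/2$.*

**Proof (of lemma).** We have
$$\varphi(1)\ge\frac{z(z-4)}{z+2}+\frac12,\qquad \varphi(z)\ge\frac{3z(z+1)^2}{4z+2}-4z+\frac32.$$
For $z=3$ the right sides are $-1/10$ and $-3/14$. The second is always at least $\frac34z(z+1)-4z+\frac32$. So both are positive for $z\ge4$, and both are at least $z/2$ for $z\ge10$. $\square$

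Next we observe that, under either hypothesis of 2.3,
$$\text{if }\kappa=\lceil T/(a+1)\rceil\text{ and }z\kappa+T\le M,\text{ then }\kappa\text{ is independent for }U. \tag{6}$$
For non-defective $U$ this follows from $(z+1)\kappa\le M$. Under $(*)$, suppose that $\kappa>w$. Then $T\ge2w+1$, so $z\kappa+T>(z+2)w\ge M$, a contradiction.

We now argue by induction on $a$ and, for fixed $a$, on $e$.

**Case (1). $U$ is non-defective, or $a\ge2$.**

Here $V(a-1,e)$ is non-defective, and we show that $V(a,e)$ is good.

For $e=2$ we apply 3.4 and (6), and it remains to see that $t$ kills $U$. If $U$ is non-defective, (4) and 4.1 give $t(z+1)>M-1$, which suffices. Under $(*)$ they give $t(z+1)>M+z(z+1)/2$, and we use 3.1.

For $e\ge3$ we apply 3.5. If $a=1$, then $N'=N''=M\ge(z+1)^2$, and (5) follows from $2z^2\ge(z+2)(3z-2)/2$. If $a\ge2$, we use the inequalities
$$3(z+a)\le(z+2)(a+1),\qquad a+1\le\tfrac32a,\qquad 3(z+2)^2\le8z(z+1).$$
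They give
$$\tfrac94(z+a)^2\le z(z+1)a(a+1)\le\tfrac12Ma(a+1)\le N''.$$

**Case (2). $U$ satisfies $(*)$ and $a=1$.**

Here $D=z+2$ and $N=(e+1)M$. We show that $V(1,e)$ is non-defective and that $(\lfloor N/D\rfloor,w)$ is independent for it. For critical $r$, we replace (1) by
$$s=w,\qquad\varepsilon=\sigma,\qquad T=r-w,\qquad t=T-\sigma.$$
Then $\chi'=0$ and 3.2 (i) holds. From $|rD-N|\le z+1$ and $M=(z+1)w+\sigma$ we get
$$TD\le N_1+z+1+\sigma-w\le N_1-(z-1), \tag{7}$$
$$tD-N_2\ge z(w-\sigma)-(z+1)\ge2z^2-z-1. \tag{8}$$

Let $e=2$. Since $r>3M/(z+2)-1$ and $w\le M/(z+1)$, we have
$$t-\frac M{z+1}>\frac{M(z-1)}{(z+1)(z+2)}-\sigma-1\ge\frac34w-\sigma-1\ge\frac z2-1.$$
So $t$ kills $U$ by 3.1. Condition 3.2 (ii) follows from (7), 3.3 and (6).

Let $e\ge3$. Then 3.2 (iii) follows from (8) and 3.1. Condition (ii) follows from the induction hypothesis, since $TD\le N_1$ and $\sigma\le w$.

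In both cases 3.2 gives the result. $\square$

## 5 Proof of 2.4

The case $n=1$ is contained in 2.2 (b), so let $n\ge2$. We put $P=\binom{n+2}2$ and argue by induction on $m$. Two results in bidegree $(2,2)$ are needed along the way. They are proved in §7.

**Case (1). $m=2$.**

We use induction on $d$. Here $D=n+3$. Let $C\subset\mathbb P^2$ be a line if $d$ is odd and a smooth cubic if $d$ is even, and let $H=C\times\mathbb P^n$. The forms of degree $d$ restrict to a space of dimension $2q$ on $C$, where $q=(d+1)/2$ or $q=3d/2$ respectively. For critical $r$ we apply 3.2 with
$$s=q(n+1),\qquad\varepsilon=0,\qquad t=r-s.$$
Since $N'=2qP=s(D-1)$, we have $\chi'=0$.

We first show that $s$ kills $V'$. Choose general divisors $E_0,\dots,E_n$ on $C$, each consisting of $q$ points, and pair the points of $E_j$ with the $j$-th coordinate point of $\mathbb P^n$. If $\sum_{i\le j}f_{ij}x_ix_j$ is singular at these $s$ points, then $f_{ij}$ vanishes on the divisor $E_i+E_j$, also when $i=j$. On the line, $\mathcal O_C(d)$ has degree $2q-1$. On the cubic it has degree $2q$, but none of the divisors $E_i+E_j$ belongs to $|\mathcal O_C(d)|$. In both cases all the $f_{ij}$ are zero. This gives (i).

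Let $d=3$. Then $N/D=5n+10/(n+3)$ and $s=2n+2$, so $2n+1\le t\le3n$. Condition (ii) follows from 7.1 (a). Condition (iii) follows from 3.1, because $N_2/D+(D-3)/2=2n+3/(n+3)$.

Let $d=4$. Then $N/D=15n/2+15/(n+3)$ and $s=6n+6$, so $0\le t\le\lfloor3n/2\rfloor$. Here $V_1=\mathbb P^2(1)\times\mathbb P^n(2)$, so (ii) follows from 2.2 (e). Condition (iii) holds because $V_2=0$.

Let $d\ge5$. We have $tD=N_1-s+(rD-N)$ and $s\ge D$, so $tD<N_1$. As $V_1$ has degree at least three on $\mathbb P^2$, the induction hypothesis gives (ii).

For (iii), note that $N_1-N_2$ is $(2q-1)P$ with $q\ge3$ if $d$ is odd, and $(2q-9)P$ with $q\ge9$ if $d$ is even. Since $s\le qP/2$, we get $N_1-N_2-s\ge3P$. Hence
$$tD>N_2+3P-D\ge N_2+D(D-3)/2.$$
For $d\ne6$ we conclude by 3.1. For $d=6$, the system $V_2$ is the pull-back of $\mathbb P^n(2)$. Then $tD>4P-D\ge nD$, and $n+1$ general double points kill the quadrics.

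**Case (2). $m\ge3$ and $2\le n\le3m-7$.**

We use induction on $n$ and apply 3.4 with $U=\mathbb P^m(d)$, $z=m$, $a=n$. Its numerical hypothesis holds because $M\ge\binom{m+3}3\ge m(m+2)$.

We check that $t$ kills $U$. By 2.2 (a), this is so whenever $t>M/(m+1)$, except that for $(m,d)=(3,4)$ we need $t\ge10$.

If $m=3$, then $n=2$ and (3) reads $t>2M/5-7/2$. For $d=3$ this gives $t\ge5$, and $5$ kills $\mathbb P^3(3)$. For $d=4$ it gives $t\ge11$. For $d\ge5$ it gives $t>M/4$.

If $m\ge4$, it is enough by (4) to show that $\varphi\ge0$ at the two end points. At the first we have
$$\varphi(2)\ge(2m^2-5m-6)/6>0.$$
At $n=3m-7$ we have $D=4m-6$, so $m(m-1)/(D(D-1))\le2/15$ and $\lambda\ge13M/30$. Therefore
$$\varphi(3m-7)\ge\frac7{30}\binom{m+3}3-4m+\frac{17}2.$$
The right side is $2/3$ for $m=4$ and increases with $m$.

Finally $T\ge t\ge2$, so $\kappa<T$ and $(m+1)\kappa<m\kappa+T\le M$. The four exceptions in 2.2 (a) all have $(m+1)r\ge M$. So $\kappa$ is independent for $U$.

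**Case (3). $m\ge3$ and $n\ge3m-6$.**

This time we take $U=\mathbb P^n(2)$, $z=n$, $a=m$, $e=d$. We show by induction on $d\ge3$, using 3.5, that $V(m,d)$ is good. The system $V(m-1,d)$ is non-defective by the induction on $m$. Since $m+n\le\frac23(2n+3)$, we have
$$(D-1)^2\le\tfrac49(8P+1)\le4P. \tag{9}$$

Unless $(m,d)=(3,3)$, we have $N''=\binom{m+d-2}{d-1}P\ge10P$. The numerical hypotheses of 3.5 then follow from (9).

If $(m,d)=(3,3)$, then $N'=10P$ and $N''=6P$. Inequality (5) reduces to $2(n+1)(n+2)\ge(n+3)(n+4)$, which holds for $n\ge4$. For $n=3$ we check directly that $t$ kills $V_2$. The critical values $28$ and $29$ give $t=12$ and $t=11$, so $tD\ge77>54=N_2+D(D-3)/2$.

For $d\ge4$, the system $V(m,d-1)$ is good by induction, and we are done. For $d=3$ we must show that $(T,\varepsilon)$ is independent for $V_1=\mathbb P^m(2)\times\mathbb P^n(2)$. Let $w$ and $\sigma$ be as in 7.2, so that $(w,3n)$ is independent for $V_1$. By (9),
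$$N'=\binom{m+2}3P\ge4(m-1)P\ge(m-1)(m+n)^2.$$
So (2) gives $s+1\ge(m-1)(m+n)\ge\sigma$, and then
$$TD=wD+\sigma-s+\varepsilon\le wD+D-1.$$
Thus $T\le w$. Since also $\varepsilon\le m+n-1\le3n$, the pair $(T,\varepsilon)$ is independent. $\square$

## 6 Proof of 2.5

We use induction on the dimension of the variety. Products of lines are covered by 2.2 (c). Otherwise a factor of largest dimension is $\mathbb P^n(2)$ with $n\ge2$. Let $m$ be the largest dimension among the other three factors. Put $n_0=8$ if $m=1$, and $n_0=11(m-1)$ if $m\ge2$.

**Case (1). $n\ge n_0$.**

We find a product $U$ of some of the factors which satisfies $(*)$. The remaining factors can then be added by 2.3 and 2.6. In each of the following cases $z\ge10$.

If $m=1$, take $U=\mathbb P^1(d_1)\times\mathbb P^1(d_2)\times\mathbb P^n(2)$, so that $z=n+2$. Put $\mu=(d_1+1)(d_2+1)\ge9$. By 7.1 (b) we may take $w=\lfloor\mu n/2\rfloor$, and then $\sigma\le\mu+(n+3)/2$. For $n\ge8$ this gives
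$$w-\sigma\ge4n-11\ge2z,\qquad w-2\sigma\ge(7n-43)/2>0.$$

If $m=2$, take $U=\mathbb P^2(2)\times\mathbb P^n(2)$. By 7.1 (a) we may take $w=3n$, and then $\sigma=6$. As $n\ge11$, condition $(*)$ holds.

If $m\ge3$, take $U=\mathbb P^m(2)\times\mathbb P^n(2)$, with $w$ as in 7.2. Then $\sigma\le(m-1)z$, so it suffices to show that $w\ge2(m-1)z$. As $w\ge M/(z+1)-(m-1)$, this follows from
$$M\ge(m-1)(z+1)(2z+1).$$
To prove the last inequality, note that $(m+1)(m+2)\ge10(m-1)$, so $M\ge\frac52(m-1)(n+1)(n+2)$. On the other hand, $n\ge11(m-1)$ gives $z+1\le\frac{12}{11}(n+2)$ and $2z+1\le\frac94(n+1)$. It remains to observe that $\frac{12}{11}\cdot\frac94<\frac52$.

**Case (2). $n<n_0$.**

Let $U$ be the product of the other three factors. We apply 3.4 with $a=n$, the system $V(n-1,2)$ being non-defective by induction.

We have $m+2\le z\le3n$. The sequence $\binom{j+2}2$ is log-concave, so for given $z$ the least value of $M$ occurs for quadratic factors of dimensions $1,1,z-2$. Thus
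$$M\ge\tfrac92z(z-1)\ge z(z+2), \tag{10}$$
which gives the numerical hypothesis of 3.4.

We show that $\kappa$ is independent for $U$. Since $z\le3n$, we have $z(z-1)/(D(D-1))\le9/16$. Hence $\lambda\ge\frac7{32}M\ge\frac{63}{64}z(z-1)$, and by (3)
$$T-\kappa\ge\tfrac23(T-1)>\tfrac{21}{32}z(z-1)-\tfrac56>\tfrac12(z+1)(z-2).$$
As $(z+1)\kappa\le M-(T-\kappa)$, lemma 3.1 applies.

It remains to see that $t$ kills $U$. Suppose first that $m\ge2$. Then $z\ge4$ and $2\le n\le11z-34$. By (4) and 3.1, the following lemma is enough.

**Lemma 6.1.** *If $z\ge4$, $2\le n\le11z-34$ and (10) holds, then $\varphi(n)\ge z/2-1$.*

**Proof (of lemma).** Write $\lambda-M/(z+1)=cM$. We need $cM\ge n+\frac32z-\frac52$ at the two end points.

For $n=2$ we have $c=\dfrac{(2z+3)(z-1)}{(z+1)(z+2)(z+3)}$, so
$$cM\ge\frac{9z(z-1)^2}{(z+2)(z+3)}\ge\frac{27}{14}z,$$
which suffices.

For $n=11z-34$ we need $cM\ge(25z-73)/2$. Here $D=12z-33$, so $z(z-1)/(D(D-1))\le2/35$ and $c\ge\frac{33}{70}-\frac1{z+1}$. If $z=4$, then $cM\ge\frac{19}{70}\cdot54>\frac{27}2$. If $z\ge5$, then $c>\frac3{10}$, so $cM>\frac{27}{20}z(z-1)$. This suffices, because $27z^2-277z+730$ has negative discriminant. $\square$

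Suppose now that $m=1$, so that $z=3$ and $2\le n\le7$. Then $M=27$, $M=36$ or $M\ge45$, and
$$\varphi(2)=\tfrac3{20}M-\tfrac72,\qquad\varphi(7)=\tfrac{49}{220}M-\tfrac{17}2.$$
Thus $\varphi(n)>0$ if $M\ge45$, and $\varphi(n)>-1$ if $M=36$. In both cases $t\ge M/4$, and $t$ kills $U$ by 2.2 (c).

If $M=27$, then $8$ kills $U$ by 2.2 (c), and (1) gives the following values.

| $n$ | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|
| $r$ | 27 | 38, 39 | 50, 51 | 63 | 75, 76 | 88, 89 |
| $t$ | 10 | 10, 9 | 7, 12 | 8 | 10, 9 | 11, 10 |

Only $(n,r)=(4,50)$ is left. There we apply 3.2 with $(s,\varepsilon,t)=(38,0,12)$, for which $\chi'=4$ and $\chi_1=1$. Condition (i) holds by induction, (iii) holds since $12\ge8$, and (ii) follows from 3.3 with $\kappa=3$. $\square$

## 7 The initial cases

The results of this section depend only on 2.2 and §3.

**Proposition 7.1.** *Let $n\ge1$.*

*(a) Let $S$ be one of $\mathbb P^1(1)\times\mathbb P^1(1)$, $\mathbb P^1(1)\times\mathbb P^1(2)$, $\mathbb P^2(2)$, so that $\nu=\dim S$ is $4$, $6$, $6$ respectively. Then $\nu n/2$ is independent for $S\times\mathbb P^n(2)$.*

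*(b) Let $d_1,d_2\ge2$ and $\mu=(d_1+1)(d_2+1)$. Then $\lfloor\mu n/2\rfloor$ is independent for $\mathbb P^1(d_1)\times\mathbb P^1(d_2)\times\mathbb P^n(2)$.*

**Proof.** (a) The case $n=1$ follows from 2.2 (b) and (c). For $n\ge2$ we apply 3.2 to a hyperplane in $\mathbb P^n$, with $s=\nu(n-1)/2$, $\varepsilon=0$ and $t=\nu/2$. Then $\chi_1=0$, and (i) holds by induction. Two general double points kill the first system $S$, and three kill the other two. This is (iii). Finally $tD=\nu(n+3)/2\le\nu(n+1)-n$, so (ii) follows from 3.3 with $\kappa=1$.

(b) The monomials of $\mathbb P^1(d_1)\times\mathbb P^1(d_2)$ form a rectangular array. Write each $d_i+1$ as a sum of twos and at most one three. This cuts the array into blocks of sizes $2\times2$, $2\times3$ and $3\times2$, and at most one block of size $3\times3$. Cut the last block $\{0,1,2\}^2$, if it occurs, along the line $i+j=3/2$. The two pieces are lattice equivalent to the sets of monomials of $\mathbb P^2(1)$ and $\mathbb P^2(2)$.

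Now take the product with the monomials of $\mathbb P^n(2)$. By (a) and 2.2 (e), $\lfloor\nu n/2\rfloor$ is independent for the system coming from a piece with $\nu$ points. At most one piece has $\nu$ odd, so these integers add up to $\lfloor\mu n/2\rfloor$. We conclude by repeated use of 3.6. $\square$

**Proposition 7.2.** *Let $m\ge3$, $n\ge3m-6$ and $P=\binom{n+2}2$. There is an integer $w$ such that $(w,3n)$ is independent for $\mathbb P^m(2)\times\mathbb P^n(2)$, with respect to $H=\mathbb P^{m-1}\times\mathbb P^n$, and*
$$\sigma=\binom{m+2}2P-(m+n+1)w\le(m-1)(m+n).$$

**Proof.** Put $w_2=3n$. For $3\le j\le m$ define
$$u_j=\Big\lfloor\frac{(j+1)P-w_{j-1}}{n+j+1}\Big\rfloor,\qquad w_j=w_{j-1}+u_j.$$
Put $\sigma_j=\binom{j+2}2P-(n+j+1)w_j$. Then $\sigma_2=6\le n+3$, and $\sigma_j-\sigma_{j-1}$ is the remainder in the division which defines $u_j$. By induction,
$$0\le\sigma_{j-1}\le(j-2)(n+j),\qquad\sigma_j\le(j-1)(n+j)\qquad(3\le j\le m). \tag{11}$$
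We need two bounds on $u_j$.

**Lemma 7.2.1.** *For $3\le j\le m$ we have $n+1\le u_j\le\lfloor(j+1)(n+2-j)/2\rfloor$.*

**Proof (of lemma).** By (11), $w_{j-1}\le\binom{j+1}2P/(n+j)$. Since $n\ge j\ge3$, this gives
$$(j+1)P-w_{j-1}\ge\tfrac34(j+1)P\ge(n+1)(n+j+1),$$
which is the lower bound.

For the upper bound, put $\rho=(j+1)(n+2-j)/2$. We have the identity
$$(j+1)P=(n+j+1)\rho+\binom{j+1}2(j-1).$$
As $2\rho$ is an integer, it suffices to show that
$$w_{j-1}-\binom{j+1}2(j-1)+\frac{n+j+1}2>0.$$
By (11), the left side is at least
$$\binom{j+1}2\Big(\frac P{n+j}-(j-1)\Big)-(j-2)+\frac{n+j+1}2.$$
This expression increases with $n$, and $n\ge3j-6$. At $n=3j-6$ it equals
$$\binom{j+1}2\frac{j^2-7j+8}{8j-12}+j-\frac12.$$
For $j=3,4,5$ the values are $1/2$, $3/2$, $24/7$. For $j\ge6$ the first term is already positive. $\square$

We now show by induction on $j$ that $w_j$ is independent for $\mathbb P^j(2)\times\mathbb P^n(2)$. The case $j=2$ is 7.1 (a). For $j\ge3$, apply 3.2 with
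$$H=\mathbb P^{j-1}\times\mathbb P^n,\qquad s=w_{j-1},\qquad\varepsilon=0,\qquad t=u_j.$$
Then $\chi'=\sigma_{j-1}$ and $\chi_1=\sigma_j-\sigma_{j-1}$ are non-negative. Condition (i) is the induction hypothesis. Condition (ii) follows from the upper bound in 7.2.1 and from 2.2 (e). Condition (iii) follows from the lower bound, since $n+1$ kills $\mathbb P^n(2)$.

Thus $(w_j,w_{j-1})$ is independent. As $w_{m-1}\ge3n$, the integer $w=w_m$ has the required properties. $\square$
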